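# A short proof of the large-data stability of rarefaction waves for a viscous radiative and reactive gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong, He and Liao proved that weak rarefaction waves of a one-dimensional viscous radiative and reactive gas are stable under large perturbations when the radiation constant is small. We give a short, self-contained proof. The gradients of the volume and velocity are bounded by one linear Gronwall inequality, before any upper bound on the temperature is known. A second linear Gronwall inequality then bounds the temperature. The proof needs no second derivative of the initial velocity. A short additional argument removes the upper bound on the reaction exponent.

## 1. The theorem and earlier work

### 1.1 Setting

For $x\in\mathbb R$ and $t>0$ consider

$$
\begin{aligned}
v_t&=u_x, & e_t+pu_x&=\frac{\mu u_x^2}{v}+(k\theta_x)_x+\lambda\Gamma z,\\
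u_t+p_x&=\Big(\frac{\mu u_x}{v}\Big)_x,\qquad & z_t&=\Big(\frac{d\,z_x}{v^2}\Big)_x-\Gamma z,
\end{aligned}\tag{1.1}
$$

where

$$
p=\frac{R\theta}{v}+\frac a3\theta^4,\quad e=C_v\theta+av\theta^4,\quad k=\frac{\kappa_1+\kappa_2v\theta^b}{v},\quad \Gamma=K\theta^\beta\exp(-A/\theta).
$$

This is the system of [GHL], with the kinetic energy subtracted from the energy equation. The positive constants $\mu,\lambda,d,R,C_v,\kappa_1,\kappa_2,K,A$ are fixed. The radiation constant $a$ will be small.

The entropy $s=C_v\ln\theta+\frac43av\theta^3+R\ln v$ satisfies $\theta\,ds=de+p\,dv$. Write $\tilde p,\tilde\theta$ for $p,\theta$ as functions of $(v,s)$.

The end states $(v_\pm,u_\pm,\theta_\pm)$ have a common entropy $\bar s$ and are joined by a 1-rarefaction and a 3-rarefaction. Thus, with $\Lambda(v)=\sqrt{-\tilde p_v(v,\bar s)}$, there is a state $(v_m,u_m)$ with

$$
v_m\ge v_\pm,\qquad u_m-u_-=\int_{v_-}^{v_m}\Lambda,\qquad u_+-u_m=\int_{v_+}^{v_m}\Lambda ,
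$$

and $\Lambda$ decreases on these intervals. Put $\delta=|v_+-v_-|+|u_+-u_-|$ and

$$
(w_{1-},w_{1+})=(-\Lambda(v_-),-\Lambda(v_m)),\qquad (w_{3-},w_{3+})=(\Lambda(v_m),\Lambda(v_+)).
$$

We use the same smooth wave as [GHL]; the construction comes from [MN]. Fix $q>3/2$. For $i=1,3$, let $w_i$ solve $w_t+ww_x=0$ with

$$
w_i(0,x)=\frac{w_{i+}+w_{i-}}2+\frac{w_{i+}-w_{i-}}2\,\frac{\int_0^{\delta x}(1+y^2)^{-q}dy}{\int_0^\infty(1+y^2)^{-q}dy}.
$$

Define $V_1,V_3$ by $-\Lambda(V_1)=w_1(t+1,x)$ and $\Lambda(V_3)=w_3(t+1,x)$, and set

$$
V=V_1+V_3-v_m,\qquad U=u_m+\int_{V_3}^{V_1}\Lambda,\qquad \Theta=\tilde\theta(V,\bar s).
$$

The centred wave $(V^R,U^R)$ is given by the same formulas with $w_i(t+1,x)$ replaced by $w_i^R(x/t)$, the point of $[w_{i-},w_{i+}]$ nearest to $x/t$. Write

$$
W=(V,U,\Theta),\qquad P=p(V,\Theta),\qquad Y=(\varphi,\psi,\chi)=(v-V,\,u-U,\,\theta-\Theta).
$$

A *strong solution* on $[0,T]$ is a solution with $\inf v>0$, $\inf\theta>0$ and

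$$
(Y,z)\in C([0,T];H^1),\qquad (\psi,\chi,z)\in L^2(0,T;H^2)\cap H^1(0,T;L^2).
$$

The norm of $L^2(\mathbb R)$ is denoted by $\|\cdot\|$.

**Theorem 1.** *Let $b\ge2$, $\beta\ge0$ and $N\ge1$. There are $\epsilon_0,C>0$, depending only on $N,b,\beta,q$ and the fixed constants, with the following property. Suppose that $0<\delta\le\epsilon_0$, $0\le a\le\epsilon_0$ and*

$$
N^{-1}\le v_0,\theta_0,V,\Theta\le N,\qquad 0\le z_0\le1,\qquad \|(Y_0,z_0)\|_{H^1}+\|z_0\|_{L^1}\le N .
$$

*Then (1.1) has a unique global strong solution with these data. It satisfies $C^{-1}\le v,\theta\le C$, $0\le z\le1$,*

$$
\sup_{t\ge0}\|(Y,z)\|_{H^1}^2+\int_0^\infty\big(\|\varphi_x\|^2+\|(\psi_x,\chi_x,z_x)\|_{H^1}^2\big)\,dt\le C,
$$

*and*

$$
\lim_{t\to\infty}\ \sup_x\big|(v-V^R,\ u-U^R,\ s-\bar s,\ z)\big|=0 .
$$

### 1.2 Earlier work

The best previous result I know for this problem is that of Gong, He and Liao [GHL]. They prove these conclusions for $b>6$ (their Theorem 1.1) and for $b>2$ (their Theorem 1.2). In both cases they assume $0\le\beta<b+3$ and $\psi_{0xx}\in L^2$. Theorem 1 contains both results.

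The constants of [GHL] depend on $\|z_0\|_{L^1}$ and $\|\psi_{0xx}\|$, although their statement does not list these norms; see their Lemmas 2.5 and 4.4 at $t=0$. We display the first dependence and remove the second.

Their proof builds on [Kaw, LZ]. It bounds $\varphi_x$ and $\psi_x$ by powers of $\sup\theta$, and then closes a system of nonlinear inequalities among three auxiliary quantities. One of these is $\sup_t\|\psi_{xx}\|^2$, which is estimated from the time-differentiated momentum equation. For the volume bounds, the lower temperature bound and the continuation argument, they refer to other papers.

For the ideal gas without radiation or reaction, wave stability under large perturbations is proved by Huang and Wang [HW] and, with temperature-dependent coefficients, by Wang and Zhang [WZ]. Li and Liu [LLiu] treat planar magnetohydrodynamics around a constant state. The last two papers work at the $H^1$ level and allow every nonnegative conductivity exponent. Like Li and Liang [LLia], they estimate derivatives only after an additional stage of energy estimates with truncated functions of the temperature.

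### 1.3 What is new

The main simplification is Step 5 below. At each time, either the temperature is close to $\Theta$ everywhere, or the entropy dissipation $D(t)$ is bounded below. In both cases the mechanical nonlinearities are controlled, up to absorbable terms, by
$$D(t)\,(1+\|\varphi_x\|^2+\|\psi_x\|^2).$$
Since $D$ is integrable, Gronwall's inequality bounds $\varphi_x$ and $\psi_x$ outright. The heat flux then satisfies a linear Gronwall inequality too. This removes the coupled auxiliary quantities, the time-differentiated momentum equation and the truncated high-temperature energy estimates.

Sections 2–4 and the appendix prove the theorem for $b\ge2$ and $\beta\le b+3$, which already covers [GHL]. Section 5 treats $\beta>b+3$.

The other ideas are known, and we prove everything we use from them.

- Relative entropy with a convex pressure is used as in [NYZ, GHL].
- The bootstrap hypothesis includes the dissipation, as in [WZ].
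- Step 3 uses the Kazhikhov–Shelukhin representation [KS], localised by Jiang [J]. Its normalisation by a cell integral, and the use of good times in Steps 3 and 4, appear in [LLiu].
- The multiplier $\varphi_x/v$ goes back to Kanel' [Kan], and the multiplier $k\chi_t$ to Kawohl [Kaw]. The case $n=2b$ of (3.8) is in [GHL].

**Notation.** Unmarked integrals are over $\mathbb R$. Constants $c,C>0$ have the dependence stated in Theorem 1, and $f\sim g$ means $cg\le f\le Cg$. We assume $\delta,a\le1$. We use Young's inequality and $\|f\|_\infty^2\le\|f\|\,\|f_x\|$ freely.

## 2. The pressure and the smooth wave

For $M\ge1$, choose a compact rectangle $\mathcal K_M\subset(0,\infty)\times\mathbb R$ containing $(v,s(v,\theta))$ whenever $v,\theta\in[M^{-1},M]$ and $0\le a\le1$.

The map $\theta\mapsto s$ is a bijection onto $\mathbb R$ with $s_\theta>0$, so $\tilde p$ is smooth in $(v,s,a)$. At $a=0$ it equals $Rv^{-\gamma}\exp(s/C_v)$, where $\gamma=1+R/C_v$. Its Hessian then has positive diagonal and determinant $\gamma\tilde p^2/(C_vv)^2>0$. By continuity,

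$$
\nabla^2\tilde p\ \text{ is uniformly positive definite on }\mathcal K_M\ \text{ for }a\le a_0(M).\tag{2.1}
$$

**Lemma 2.** *Let $a\le a_0(N)$. Put*
$$g=U_t+P_x,\qquad \rho(t)=\|W_x\|_\infty,\qquad r=|W_{xx}|+|W_x|^2+|g|.$$
*Then $V_t=U_x\ge0$, $|\Theta_t|\le CU_x$, $|U-u_m|\le C$, and*

$$
\sup_{t\ge0}\big(\rho+\|W_x\|+\|r\|\big)+\int_0^\infty(\rho^2+\|r\|)\,dt\le C\sqrt\delta .\tag{2.2}
$$

*Moreover, $\|(V-V^R,U-U^R)\|_\infty\to0$ as $t\to\infty$.*

*Proof.* The numbers $v_\pm,v_m$ are limits of $V$, as $x\to\pm\infty$ and as $t\to\infty$ at $x=0$. So they lie in $[N^{-1},N]$. On this interval $\Lambda\sim1$ and $|\Lambda''|\le C$, and $-\Lambda'\sim1$ by (2.1). The formula for $u_+-u_-$ gives $0\le v_m-v_\pm\le C\delta$.

Each $w_i$ is nondecreasing in $x$. Hence $V_{1t}=\Lambda(V_1)V_{1x}\ge0$ and $V_{3t}=-\Lambda(V_3)V_{3x}\ge0$. This gives the first three assertions, and also

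$$
g=\sum_{i=1,3}\big(\Lambda(V_i)^2-\Lambda(V)^2\big)V_{ix},\qquad |g|\le C|V_3-v_m||V_{1x}|+C|V_1-v_m||V_{3x}| .
$$

Let $w=w_i$, with initial value $w_0$, and put $j=(1+\delta^2y^2)^{1/2}$. Then $w_0'(y)=\alpha j^{-2q}$ with $0\le\alpha\le C\delta^2$, and $|w_0''|\le C\delta j^{-1}w_0'$. Along the characteristic $x=y+tw_0(y)$,

$$
w_x=\frac{w_0'}{J},\qquad w_{xx}=\frac{w_0''}{J^3},\qquad J:=\frac{\partial x}{\partial y}=1+tw_0'\ge\max\{1,(1+\alpha t)j^{-2q}\}.
$$

Thus $0\le w_x\le\alpha/(1+\alpha t)$, and $\int w_x\le C\delta$. With $\nu=2+1/(4q)$, the inequality $J^5\ge J^\nu$ gives

$$
\|w_{xx}\|^2=\int\frac{(w_0'')^2}{J^5}\,dy\le\frac{C\delta^2\alpha^2}{(1+\alpha t)^\nu}\int j^{-3/2}dy\le\frac{C\delta\alpha^2}{(1+\alpha t)^\nu}.
$$

By the chain rule, these bounds prove (2.2) except for the term $g$.

Since $w_1\le-c$, the 1-characteristic through a point with $x\ge0$ starts at some $y\ge x+ct$. At that point
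$$|V_1-v_m|\le C\delta(1+\delta y)^{-2},\qquad |V_{1x}|\le C\delta^2(1+\delta y)^{-2}.$$
The case $x\le0$ is symmetric, with $V_3$ in place of $V_1$. Therefore $|g|\le C\delta^3(1+\delta|x|+\delta t)^{-2}$. It follows that $\|g\|\le C\delta^{5/2}(1+\delta t)^{-3/2}$, which completes (2.2).

Finally, $x/t=w_0(y)+y/t$ gives

$$
|w(t,x)-w_i^R(x/t)|\le\min\{|y|/t,\ |w_{i\pm}-w_0(y)|\}\qquad(\pm y\ge0).
$$

The right side tends to zero uniformly in $y$. Replacing $t$ by $t+1$ changes $w_i^R(x/t)$ by at most $C/t$. ∎

## 3. The a priori estimate

For a strong solution with data as in Theorem 1, define

$$
\begin{aligned}
\mathcal N(T)={}&\sup_{[0,T]\times\mathbb R}\big(v+v^{-1}+\theta+\theta^{-1}\big)+\sup_{[0,T]}\|(Y,z)\|_{H^1}^2\\
&+\int_0^T\big(\|\varphi_x\|^2+\|(\psi_x,\chi_x,z_x)\|_{H^1}^2\big)\,dt .
\end{aligned}
$$

**Proposition 3.** *There is a constant $C_*$, with the dependence stated in Theorem 1, such that the following holds. For each $M\ge N$ there is $\epsilon(M)>0$, independent of $T$, such that $\delta,a\le\epsilon(M)$ and $\mathcal N(T)\le M$ imply $\mathcal N(T)\le C_*$.*

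Constants written $C_M$ may also depend on $M$. The constants $c,C$ never do.

### Step 0. The small terms

Take $a$ so small that Lemma 2 and (2.1) apply and $aM^4\le1$. Then $av\theta^3\le1$, so

$$
e_\theta\sim1,\qquad vp\sim\theta,\qquad vp_\theta\sim1,\qquad p_v=-R\theta/v^2 .\tag{3.1}
$$

Let $\mathcal R(t)$ denote any function of the form $C_M(\rho\|Y_x\|+\rho^2+\|r\|)$. By (2.2), Cauchy–Schwarz and $\mathcal N(T)\le M$,

$$
\int_0^T\mathcal R\,dt\le C_M\delta^{1/4}\le1
$$

for small $\delta$. Only finitely many constants $C_M$ occur, so one choice of $\epsilon(M)$ serves for all of them.

Introduce

$$
\tau=\frac{\mu\psi_x}{v},\qquad h=\frac{\mu\varphi_x}{v},\qquad Q=k\chi_x .
$$

Then $\varphi_t=\psi_x$ and

$$
\begin{aligned}
\psi_t+(p-P)_x&=\tau_x+f_1, & f_1&=(\mu U_x/v)_x-g,\\
\theta s_t&=Q_x+\tau\psi_x+\lambda\Gamma z+f_2,\quad & f_2&=(k\Theta_x)_x+\mu(2\psi_x+U_x)U_x/v,\\
h_t&=\tau_x+f_3, & f_3&=\mu(\psi_xV_x-\varphi_xU_x)/v^2 .
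\end{aligned}\tag{3.2}
$$

Apply the chain rule to $p(v,\theta)-p(V,\Theta)$ and to $s-\bar s=s(v,\theta)-s(V,\Theta)$. Since $\theta s_\theta=e_\theta$ and $s_v=p_\theta$,

$$
(p-P)_x=p_v\varphi_x+p_\theta\chi_x+f_4,\qquad \theta s_t=e_\theta\chi_t+\theta p_\theta\psi_x+f_5,\tag{3.3}
$$

with $|f_4|+|f_5|\le C_M\rho|Y|$. Also $|f_1|+|f_2|+|f_3|\le C_M(\rho|Y_x|+r)$. Hence

$$
\|f_i\|\le\mathcal R\quad(i\le3),\qquad \|f_i\|^2\le\mathcal R\quad(i\le5).\tag{3.4}
$$

### Step 1. The reactant and the relative entropy

Testing the $z$-equation with $\min(z,0)$ and with $(z-1)_+$ gives $0\le z\le1$. Next test it with $\zeta(x/L)$, where $0\le\zeta\le1$ is a smooth cutoff equal to $1$ near $0$. The diffusion term is at most $C_ML^{-1/2}\|z_x\|$. Letting $L\to\infty$ gives

$$
\int_0^T\!\!\int\Gamma z\le\|z_0\|_{L^1}\le N .\tag{3.5}
$$

With $\Phi(y)=y-1-\ln y$, the relative entropy is

$$
\begin{aligned}
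\eta&=\tfrac12\psi^2+e-e(V,\Theta)+P\varphi-\Theta(s-\bar s)\\
&=\tfrac12\psi^2+R\Theta\,\Phi(v/V)+C_v\Theta\,\Phi(\theta/\Theta)+\tfrac13av\chi^2(3\theta^2+2\theta\Theta+\Theta^2).
\end{aligned}
$$

Differentiate the first line, using $de=\theta\,ds-p\,dv$, $\tilde\theta_v=-\tilde p_s$ and $V_t=U_x$. This gives

$$
\eta_t=\psi\psi_t-(p-P)\psi_x+\chi s_t-\Pi U_x,
$$

where

$$
\Pi=p-P-\tilde p_v(V,\bar s)\varphi-\tilde p_s(V,\bar s)(s-\bar s).
$$

By (2.1) and Lemma 2, $\Pi U_x\ge0$. Insert (3.2) and integrate by parts. Since $\chi/\theta\le1$,

$$
\begin{aligned}
\frac d{dt}\int\eta+\int\Big(\frac\Theta\theta\tau\psi_x+\frac{\Theta k}{\theta^2}\chi_x^2\Big)
&\le\int\Big(\psi f_1+\frac\chi\theta(f_2+\lambda\Gamma z)+\frac{\chi\Theta_xQ}{\theta^2}\Big)\\
&\le\mathcal R+\lambda\int\Gamma z .
\end{aligned}
$$

Using (3.5) and $k\ge\kappa_2\theta^b$, we obtain

$$
\sup_{[0,T]}\int\eta+\int_0^TD\,dt\le C,\qquad D(t):=\int\Big(\frac{\psi_x^2}{v\theta}+\theta^{b-2}\chi_x^2\Big).\tag{3.6}
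$$

In particular, $\|\psi\|\le C$.

### Step 2. Good and bad times

Put $c_0=1/(2N)$. Call $t$ *good* if $\|\chi(t)\|_\infty\le c_0$, and *bad* otherwise.

Where $|\chi|\le c_0$, we have $c_0\le\theta\le2N$ and $\chi^2\le C\eta$. Integrating the derivative of $\min(\chi^2,c_0^2)$ therefore gives

$$
\min(\|\chi\|_\infty^2,c_0^2)\le2\int_{\{|\chi|<c_0\}}|\chi\chi_x|\le CD^{1/2}.
$$

Consequently

$$
c_0\le\theta\le2N\ \text{ at good times},\qquad D\ge c\ \text{ at bad times}.\tag{3.7}
$$

By (3.6), there is $T_0\le C$ such that the bad times have total measure at most $T_0-1$.

Where $\chi>1$, we have $\chi\le\theta$ and $\chi\le C\eta$. So for each fixed $n\ge0$,

$$
\sup_x\,\max(\chi,1)^{(n+3)/2}\le1+C\int_{\{\chi>1\}}\chi^{1/2}\,\chi^{n/2}|\chi_x|\le1+C\Big(\int\theta^n\chi_x^2\Big)^{1/2}.\tag{3.8}
$$

Taking $n=b-2$ and $n=2b$ gives

$$
\|\theta\|_\infty^{b+1}\le C(1+D),\qquad \|\theta\|_\infty^{2b+3}\le C(1+\|Q\|^2).\tag{3.9}
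$$

### Step 3. Bounds for the volume

Fix $I=[x_0,x_0+1]$. Jensen's inequality and (3.6) bound $\Phi(\int_Iv/V)$ and $\Phi(\int_I\theta/\Theta)$. Hence $\int_Iv\sim1$ and $\int_I\theta\sim1$. For $x\in I$ put

$$
B=\frac1\mu\int_{x_0}^x(u-u_m)\,dy,\qquad \omega=\frac{v\,\mathrm e^{-B}}{\int_Iv\,\mathrm e^{-B}} .
$$

Then $|B|\le C$, so $\omega\sim v$.

Let $\sigma=\mu v_t/v-p$. The momentum equation says $\mu B_t=\sigma-\sigma(t,x_0)$. Thus $\mu(v\mathrm e^{-B})_t=(p+\sigma(t,x_0))\,v\mathrm e^{-B}$. The boundary value of $\sigma$ cancels in the quotient:

$$
\mu\omega_t=p\omega-\omega\int_Ip\omega .
$$

By (3.1), $p\omega\sim\theta$, so $\int_Ip\omega\sim1$. With (3.7) and (3.9), this gives

$$
c\,\mathbf 1_{\rm good}(t)-C\omega\le\omega_t\le C(1+D)-c\,\omega,\qquad\omega(0,x)\sim1 .
$$

The right inequality and (3.6) give $\omega\le C$. The left inequality gives

$$
\omega(t,x)\ge c\,\mathrm e^{-Ct}+c\int_0^t\mathrm e^{-C(t-t')}\mathbf 1_{\rm good}(t')\,dt'\ge c\,\mathrm e^{-CT_0}.
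$$

For $t\le T_0$ the last bound comes from the first term. For $t>T_0$ it holds because the good times in $[t-T_0,t]$ have measure at least $1$. Since $I$ was arbitrary,

$$
v\sim1 .\tag{3.10}
$$

### Step 4. The lower bound for the temperature

Complete the square in $u_x$, and use (3.1) and (3.10):

$$
e_\theta\theta_t-(k\theta_x)_x=\frac{\mu u_x^2}{v}-\theta p_\theta u_x+\lambda\Gamma z\ge-\frac{v\theta^2p_\theta^2}{4\mu}\ge-C_1\theta^2,
$$

where $C_1$ is independent of $M$. Let $t_0$ be $0$ or a good time. For $t\ge t_0$ put

$$
\ell(t)=\big(2N+C_1(t-t_0)/C_v\big)^{-1},\qquad y=(\ell-\theta)_+ .
$$

Then $y(t_0)=0$, and $y$ has bounded support because $\ell\le c_0$. Since $e_\theta\ge C_v$, we have $e_\theta y_t\le-(k\theta_x)_x$ on $\{y>0\}$. Multiply by $y/e_\theta$ and use $\|(1/e_\theta)_x\|\le C_M$:

$$
\frac12\frac d{dt}\|y\|^2\le-\int ky_x\Big(\frac y{e_\theta}\Big)_x\le-c\|y_x\|^2+C_M\|y_x\|\,\|y\|_\infty\le C_M\|y\|^2 .
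$$

Thus $y\equiv0$, that is, $\theta\ge\ell$. Every $t\in[0,T]$ has such a $t_0$ in $[t-T_0,t]$. Therefore

$$
\theta\ge c,\qquad\text{and hence}\qquad k\sim\theta^b,\quad\Gamma\sim\theta^\beta,\quad\|\chi_x\|^2\le CD .\tag{3.11}
$$

The last inequality uses $b\ge2$.

### Step 5. The gradients of the volume and velocity

Put $\mathcal E=1+\|\varphi_x\|^2+\|\psi_x\|^2$. We claim that for every $\varepsilon>0$,

$$
\|\psi_x\|^2\le CD\mathcal E,\qquad\int|\tau|^3\le\varepsilon\|\tau_x\|^2+C_\varepsilon D\mathcal E .\tag{3.12}
$$

We use $|\tau|\sim|\psi_x|$ and $\int|\tau|^3\le\|\tau\|^{5/2}\|\tau_x\|^{1/2}$.

*At a good time*, $\|\psi_x\|^2\le CD$. Hence

$$
\int|\tau|^3\le\varepsilon\|\tau_x\|^2+C_\varepsilon\|\tau\|^{10/3}\le\varepsilon\|\tau_x\|^2+C_\varepsilon D\mathcal E .
$$

*At a bad time*, $1\le CD$, which gives the first inequality. Also
$$\|\tau\|^2\le C\int\tau\psi_x=-C\int\tau_x\psi\le C\|\tau_x\|.$$
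Hence

$$
\int|\tau|^3\le C\|\tau_x\|^{7/4}\le\varepsilon\|\tau_x\|^2+C_\varepsilon\le\varepsilon\|\tau_x\|^2+C_\varepsilon D .
$$

This proves (3.12).

Now use (3.1)–(3.4) and (3.10)–(3.12). Since $hp_v\varphi_x\le-c\varphi_x^2$,

$$
\begin{aligned}
\frac d{dt}\int\Big(\frac{h^2}2-h\psi\Big)&=\int h\,(p_v\varphi_x+p_\theta\chi_x+f_3+f_4-f_1)+\int(\tau\psi_x-\psi f_3)\\
&\le-c\|\varphi_x\|^2+CD\mathcal E+\mathcal R .
\end{aligned}\tag{3.13}
$$

Next, $v_t=u_x$ gives the identity

$$
\frac d{dt}\int\tau\psi_x=-2\int\psi_t\tau_x-\frac1\mu\int\tau^2u_x .\tag{3.14}
$$

Here $u_x\ge\psi_x$ and $-2\psi_t\tau_x\le-\tau_x^2+(\psi_t-\tau_x)^2$. By (3.2), (3.3) and (3.9),

$$
\|\psi_t-\tau_x\|^2\le C\|\theta\|_\infty^2\|\varphi_x\|^2+CD+\mathcal R\le C\|\varphi_x\|^2+CD\mathcal E+\mathcal R .
$$

So (3.12) yields

$$
\frac d{dt}\int\tau\psi_x+\frac12\|\tau_x\|^2\le C\|\varphi_x\|^2+CD\mathcal E+\mathcal R .\tag{3.15}
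$$

Add a small fixed multiple $c_1$ of (3.15) to (3.13). Since $\|\psi\|\le C$, for a large fixed $C_2$ we have

$$
\mathcal L:=C_2+\int\Big(\frac{h^2}2-h\psi+c_1\tau\psi_x\Big)\sim\mathcal E,\qquad
\mathcal L'+c\big(\|\varphi_x\|^2+\|\tau_x\|^2\big)\le CD\mathcal L+\mathcal R .
$$

Gronwall's inequality bounds $\mathcal E$ and $\int_0^T(\|\varphi_x\|^2+\|\tau_x\|^2)\,dt$. Then (3.12) bounds $\int_0^T\|\psi_x\|^2dt$. Also $\mu\|\psi_{xx}\|=\|(v\tau)_x\|\le C\|\tau\|_{H^1}$, because $\|v_x\|\le C$. Thus

$$
\sup_{[0,T]}\big(\|\varphi_x\|^2+\|\psi_x\|^2\big)+\int_0^T\big(\|\varphi_x\|^2+\|\psi_x\|_{H^1}^2\big)\,dt\le C .\tag{3.16}
$$

### Step 6. The heat flux

Since $Q_t=(k\chi_t)_x+k_t\chi_x-k_x\chi_t$,

$$
\frac d{dt}\|Q\|^2+2\int k\chi_tQ_x=2\int Q\,(k_t\chi_x-k_x\chi_t).\tag{3.17}
$$

Identities (3.14) and (3.17) are valid for strong solutions. To see this, keep the coefficients $\mu/v$ and $k$ fixed and approximate $\psi,\chi$ by smooth functions in $L^2_tH^2_x\cap H^1_tL^2_x$. The coefficients are bounded, with $x$-derivatives in $L^\infty_tL^2_x$ and $t$-derivatives in $L^2_tL^2_x$. So every time-integrated term passes to the limit.

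Put $X^2=\int\theta^b(\chi_t^2+Q_x^2)$. By (3.2) and (3.3),

$$
e_\theta\chi_t-Q_x=F:=\tau\psi_x-\theta p_\theta\psi_x+\lambda\Gamma z+f_2-f_5 .
$$

Squaring this relation gives

$$
2\int k\chi_tQ_x=\int\frac k{e_\theta}\big(e_\theta^2\chi_t^2+Q_x^2-F^2\big)\ge cX^2-C\int\theta^bF^2 .
$$

By (3.16), $\int\psi_x^4\le C\|\psi_x\|_{H^1}^2$. Hence

$$
\int\theta^bF^2\le C\|\theta\|_\infty^{b+2}\|\psi_x\|_{H^1}^2+CS+\mathcal R,\qquad S:=\int\theta^{b+2\beta}z^2 .
$$

On the right of (3.17), the terms $k_\theta\chi_t\chi_x$ cancel:

$$
k_t\chi_x-k_x\chi_t=(k_vu_x+k_\theta\Theta_t)\chi_x-(k_vv_x+k_\theta\Theta_x)\chi_t .
$$

Both brackets have $L^2$ norm at most $C+C_M\sqrt\delta\le C$, by (3.16), (2.2) and $k_v=-\kappa_1/v^2$. So the right side of (3.17) is at most

$$
C\|Q\|_\infty(\|\chi_x\|+\|\chi_t\|)\le C\|Q\|^{1/2}X^{1/2}(\|Q\|+X)\le\varepsilon X^2+C_\varepsilon\|Q\|^2 .
$$

Finally, $\|Q\|^2\le C\|\theta\|_\infty^{b+2}D$, and $\|\theta\|_\infty^{b+2}\le C(1+\|Q\|^2)$ by (3.9). Altogether,

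$$
\frac d{dt}\|Q\|^2+cX^2\le C\big(D+\|\psi_x\|_{H^1}^2\big)(1+\|Q\|^2)+CS+\mathcal R .\tag{3.18}
$$

If $\beta\le b+3$, then (3.9) also gives

$$
S\le C\|\theta\|_\infty^{b+\beta}\int\Gamma z\le C(1+\|Q\|^2)\int\Gamma z .
$$

The coefficients are integrable in time by (3.5), (3.6) and (3.16). Gronwall's inequality yields

$$
\sup_{[0,T]}\|Q\|^2+\int_0^TX^2\,dt\le C .\tag{3.19}
$$

For $\beta>b+3$, Section 5 derives (3.19) from (3.18). By (3.9), $\theta\le C$.

### Step 7. The remaining norms

Now $v\sim\theta\sim1$. Thus $\|Y\|^2\le C\int\eta\le C$, $\|\chi_x\|\le C$ and $\|k_x\|\le C$. Since $\chi_x=Q/k$,

$$
\|\chi_x\|_{H^1}^2\le C\|Q\|_{H^1}^2\le C(D+X^2),
$$

and the time integral of the right side is at most $C$.

Testing the $z$-equation with $z$ bounds $\sup_t\|z\|^2+\int_0^T\|z_x\|^2dt$. Testing it with $-z_{xx}$ gives

$$
\begin{aligned}
\frac d{dt}\|z_x\|^2+c\|z_{xx}\|^2&\le C\|v_x\|^2\|z_x\|_\infty^2+C\int\Gamma z\\
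&\le\frac c2\|z_{xx}\|^2+C\|z_x\|^2+C\int\Gamma z .
\end{aligned}
$$

After integration in time, every term of $\mathcal N(T)$ is bounded independently of $M$ and $T$. This proves Proposition 3. ∎

## 4. Proof of Theorem 1

Take $M=2\max\{C_*,4N+N^2\}$ and $\epsilon_0=\epsilon(M)$. By Lemma 4 in the appendix, there is a unique maximal strong solution, defined on some interval $[0,T^*)$.

The function $\mathcal N$ is continuous, and $\mathcal N(0)\le M/2$. By Proposition 3 it takes no value in $(M/2,M]$. Hence $\mathcal N\le M/2$ on $[0,T^*)$, and Lemma 4 forces $T^*=\infty$. This proves existence, uniqueness and the stated bounds.

Let $Z=(Y,z)$. The equations and the estimates above give $Z_t\in L^2(0,\infty;L^2)$. Since $Z$ is bounded in $H^1$,

$$
\|Z(t)-Z(t')\|_\infty\le C|t-t'|^{1/4},\qquad\int_0^\infty\|Z\|_\infty^4\,dt\le C\int_0^\infty\|Z_x\|^2dt<\infty .
$$

A uniformly continuous integrable function tends to zero, so $\|Z(t)\|_\infty\to0$. The convergence statement follows from $|s-\bar s|\le C|Y|$ and Lemma 2. ∎

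## 5. Large reaction exponents

This section is not needed for the results of [GHL]. It derives (3.19) from (3.18) for every $\beta\ge0$.

Put $n=b+\beta$ and $\vartheta=\chi+N$, so that $\vartheta\sim\theta$ by (3.11). Define

$$
S_1=\int\theta^{b+2\beta-2}z^2,\qquad G=\int\theta^{b-2}\chi_x^4 .
$$

An integration by parts gives

$$
G\le C\int Q^3\vartheta^{-2b-2}\vartheta_x=\frac{3C}{2b+1}\int Q^2Q_x\vartheta^{-2b-1}\le CG^{1/2}X .
$$

Hence $G\le CX^2$.

Test the $z$-equation with $2\vartheta^nz$, and absorb the mixed term containing $z_x$ into the diffusion. Since $0\le z\le1$,

$$
\begin{aligned}
\frac d{dt}\int\vartheta^nz^2+cS&\le C\int\big(\theta^{n-1}|\chi_t|+\theta^{n-2}\chi_x^2\big)z^2\\
&\le CS_1^{1/2}(X+G^{1/2})\le CS_1^{1/2}X .
\end{aligned}
$$

Add a large fixed multiple $L$ of this inequality to (3.18). Young's inequality gives

$$
\frac d{dt}\Big(\|Q\|^2+L\int\vartheta^nz^2\Big)+cX^2+S\le C\big(D+\|\psi_x\|_{H^1}^2\big)(1+\|Q\|^2)+C_3S_1+\mathcal R,
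$$

with $L$ and $C_3$ independent of $M$. Splitting the integral at $\theta^2=C_3$ shows that $C_3S_1\le S+C\int\Gamma z$. Gronwall's inequality now gives (3.19). ∎

## Appendix. Local existence

We include the standard contraction argument for completeness.

**Lemma 4.** *Let the wave be as in Lemma 2. Suppose that at some initial time $\|(Y,z)\|_{H^1}^2\le M$ and $M^{-1}\le v,\theta\le M$. Then a strong solution exists for a further time that depends only on $M$, $N$ and the fixed parameters. Strong solutions are unique.*

*Proof.* The bounds on the wave are uniform in time, so we may call the initial time $0$. With $y=(\psi,\chi,z)$, the system reads

$$
\varphi=\varphi_0+\int_0^t\psi_x\,dt',\qquad y_t=\mathsf Ay_{xx}+\mathsf G,\qquad\mathsf A=\operatorname{diag}(\mu/v,\ k/e_\theta,\ d/v^2).
$$

Each term of $\mathsf G$ is a smooth function of $(v,\theta,V,\Theta)$ multiplied by one of the following:

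- a component of $(y_x,W_x,W_{xx},g,z)$;
- a component of $(y_x,W_x)$ times a component of $(\varphi_x,y_x,W_x)$.

For $T\le1$ let $\mathbb X=C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)$, and put $\mathsf A_0=\mathsf A|_{t=0}$. For each diagonal entry $\alpha(x)$ of $\mathsf A_0$, the operator $-\alpha\partial_x^2$ is nonnegative and self-adjoint on $L^2(dx/\alpha)$. Its domain is $H^2$ and its form domain is $H^1$. By the spectral theorem, the problem $y_t-\mathsf A_0y_{xx}=f$, $y(0)=y_0$, has a unique solution in $\mathbb X$, and

$$
\|y\|_{\mathbb X}\le C_M\big(\|y_0\|_{H^1}+\|f\|_{L^2_tL^2_x}\big).
$$

For every $y\in\mathbb X$, Cauchy–Schwarz and $\|f\|_\infty^2\le\|f\|\|f_x\|$ give

$$
\|\varphi-\varphi_0\|_{L^\infty_tH^1_x}+\|y-y(0)\|_{L^\infty_{t,x}}+\|y_x\|_{L^2_tL^\infty_x}\le CT^{1/4}\|y\|_{\mathbb X}.
$$

The same estimate applies to differences.

Consider the set $\{y(0)=y_0,\ \|y\|_{\mathbb X}\le L\}$. For small $T$, the corresponding $v,\theta$ lie in $[(2M)^{-1},2M]$, and $\|\mathsf A-\mathsf A_0\|_\infty\le C_{M,L}T^{1/4}$. In each quadratic term of $\mathsf G$, estimate the first factor in $L^2_tL^\infty_x$ and the second in $L^\infty_tL^2_x$. It follows that on this set the map

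$$
y\longmapsto(\mathsf A-\mathsf A_0)y_{xx}+\mathsf G\in L^2_tL^2_x
$$

has size and Lipschitz constant at most $C_{M,L}T^{1/4}$.

Choose $L$ large in terms of $M$, and then $T$ small. The contraction principle gives a solution. Taking $L$ larger than the norms of two given solutions shows that they agree for a short time. By continuation, they agree wherever both exist. ∎
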